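\documentclass[runningheads]{llncs}

\usepackage{amssymb,amsmath}
\usepackage{booktabs}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\opt}{\mathsf{opt}}
\newcommand{\N}{\mathbb{N}_0}

\begin{document}

\title{Scheduling Meets Division with Remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Makespan minimization on identical machines is strongly $\mathsf{NP}$-hard, yet Mnich and Wiese showed that it is fixed-parameter tractable in the largest processing time $p_{\max}$. Their proof, like every later one we know, ends with a call to a general algorithm for some class of integer programs.

\quad We give a proof of about one page that relies on no outside result. It divides with remainder twice. The first division groups the jobs of each machine into interchangeable blocks and a bounded remainder. The second halves the number of times each block and each remainder is used. The algorithm is a single recurrence.

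\quad Two short refinements, also proved in full, recover the known dependence $p_{\max}^{O(d)}$ on the parameter, where $d$ is the number of distinct processing times.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Few scheduling problems are as basic as $P||C_{\max}$. One has to distribute $n$ jobs with positive integer processing times over $m$ identical machines so that the largest machine load, the \emph{makespan}, is as small as possible. The problem is strongly $\mathsf{NP}$-hard, so it is natural to look for a parameter that confines the difficulty. Mnich and Wiese~\cite[Theorem~2]{MW} proved that the largest processing time $p_{\max}$ is such a parameter: an optimal schedule can be found in time $f(p_{\max})\cdot(n+\log m)^{O(1)}$. In other words, the problem is \emph{fixed-parameter tractable} ($\mathsf{FPT}$).

Any proof has to deal with two quantities that the parameter does not bound, namely the number of jobs on a machine and the number of machines. Mnich and Wiese control the first by a balancing lemma, proved by an inductive exchange argument. They control the second by integer programming in fixed dimension, which rests on the geometry of numbers. Later work has improved the running time a great deal, but it still passes an integer program to a solver whose analysis is a substantial part of the proof. The purpose of this paper is to show that division with remainder is enough to handle both quantities.

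\subsection{Our Contributions}
\label{sec:contributions}

In Section~\ref{sec:makespan} we prove the makespan theorem of Mnich and Wiese in full, with one deterministic algorithm and an explicit function $f$. (Their results on other scheduling problems are not our subject.) We pack equal jobs into \emph{blocks} of one common length. A machine then holds some blocks and a \emph{remainder} of bounded size. Since blocks are interchangeable, we only have to count the room that the remainders leave for them. We maximize this room, minus the number of blocks, by a recurrence: guess which blocks and remainders occur an odd number of times, remove one copy of each, and halve the instance. After $i$ halvings every subproblem is close to $2^{-i}$ times the original instance, so there are few subproblems.

Blocks and halving both have precedents, which we describe below. What we add is a way of joining them that needs no supporting machinery. The target makespan enters as part of an objective function, so it never has to be reduced. The number of machines is one more coordinate of the instance and is halved with the others. As a result, the proof contains no exchange argument, no linear programming and no lattice algorithm. Nor does it need Graver bases, the Steinitz lemma, or a bound on proximity or support. Table~\ref{tab:proofs} compares it with earlier approaches.

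The function $f$ obtained in this way is doubly exponential, as in~\cite{MW}. In Section~\ref{sec:faster}, which the main proof does not depend on, we refine the same argument to the bound $p_{\max}^{O(d)}$ for $d$ distinct processing times. This bound is known. We include it to show that the elementary approach reaches it too.

\begin{table}
\centering
\setlength{\tabcolsep}{6pt}
\begin{tabular}{lll}
\toprule
Approach & Structural step & Algorithmic step\\
\midrule
Mnich, Wiese~\cite{MW} & balancing lemma & IP in fixed dimension\\
Knop, Kouteck\'y~\cite{KK} & left to the solver & $n$-fold IP (Graver bases)\\
Govzmann et al., see~\cite{JKZ} & sharper balancing lemma & IP with few constraints\\
Brinkop et al.~\cite{BFJ} & cutting lemma or proximity & solver for the configuration IP\\
Rohwedder~\cite{Roh} & modular relaxation and repair & multi-choice IP (Steinitz lemma)\\
Jansen et al.~\cite{JKPT} & as in~\cite{Roh} & combinatorial $n$-fold IP (support bound)\\
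Koana, Kumabe~\cite{KoKu} & integer decomposition property & IP in fixed dimension with oracles\\
\midrule
This paper & division with remainder & recurrence~\eqref{eq:halve}\\
\bottomrule
\end{tabular}
\medskip
\caption{Routes to the fixed-parameter tractability of $P||C_{\max}$. IP stands for integer program(ming). Several of these works prove more general results.}
\label{tab:proofs}
\end{table}

\subsection{Related Work}
\label{sec:related}

\textbf{Scheduling.}
Knop and Kouteck\'y~\cite{KK} derived the theorem, even for machines with different speeds, from the $n$-fold integer programming algorithm of Hemmecke, Onn and Romanchuk~\cite{HOR}. Govzmann, Mnich and Omlor sharpened the balancing lemma and obtained the dependence $p_{\max}^{O(d)}$ in an unpublished manuscript; see the accounts in~\cite{JKZ,Roh}. Rohwedder~\cite{Roh} and Jansen, Kahler, Pirotton and Tutas~\cite{JKPT} achieve this bound for machines with different speeds. For the parameter $d$ alone, tractability follows from the work of Goemans and Rothvoss~\cite{GR} when the jobs are listed one by one~\cite{KZ}. Koana and Kumabe~\cite{KoKu} recently proved it when the multiplicities are encoded in binary.

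Closest to our first step is the cutting lemma of Brinkop, Fischer and Jansen~\cite{BFJ}. It splits off from a heavily loaded machine a set of equal jobs whose total length is the least common multiple of the processing times. Our blocks are sets of this kind. They use them to bound the coefficients of a configuration integer program, which is then still to be solved. In Lemma~\ref{lem:small} we use a frequent job length in place of the common multiple and put bundles of jobs back greedily. That idea is Rohwedder's~\cite{Roh}.

\medskip
\noindent
\textbf{Fixed-Parameter Tractability.}
The usual solvers for configuration integer programs are Lenstra's algorithm for few variables~\cite{Len} and the algorithms for few constraints based on the Steinitz lemma~\cite{EW} or on discrepancy~\cite{JR}. Our second step uses an older idea: read the solution of a linear system bit by bit and remember only the carries. It comes from the automata-based decision procedures for Presburger arithmetic of B\"uchi~\cite{Bue} and of Boudet and Comon~\cite{BC}.

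The closest use in scheduling is by Jansen et al.~\cite{JKPT}, who build on~\cite{JR}. They too write a solution as a small part plus twice a smaller solution, and they search boxes around the scaled right-hand sides. They treat many kinds of machines, and they determine the machine counts of every level in advance with the support bound of Eisenbrand and Shmonin~\cite{ES}. Our main proof needs neither these counts nor that bound. The pigeonhole argument of~\cite{ES} appears only in Lemma~\ref{lem:pigeonhole}.

\section{Minimizing the Makespan}
\label{sec:makespan}

Consider an instance of $P||C_{\max}$ and write $p:=p_{\max}$. A job has \emph{type} $t$ if its processing time is $t$, and $n_t$ denotes the number of such jobs. We may assume $m\le n$, since further machines would stay idle. We fix an integer $T\le np$ and decide whether makespan at most $T$ is achievable. We first turn this question into a maximization problem over a bounded set of vectors, and then solve that problem by halving.

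Let $L:=p!$. We use vectors in $\N^{p+1}$ whose coordinate $0$ counts machines and whose coordinate $t\ge1$ counts jobs of type $t$. The instance is the vector $b:=(m,n_1,\dots,n_p)$. We define two kinds of \emph{pieces}, each with a \emph{value} $w$.
\begin{itemize}
\item The \emph{block} of type $t\in\{1,\dots,p\}$ has entry $L/t$ in coordinate $t$ and zeros elsewhere. Its jobs have total length exactly $L$, whatever $t$ is. Its value is $-1$.
\item A \emph{remainder} is an integer vector $r=(1,r_1,\dots,r_p)$ with $0\le r_t<L/t$ for all $t$ and with load $\ell(r):=\sum_{t=1}^p t\,r_t\le T$. Its value is $w(r):=\lfloor (T-\ell(r))/L\rfloor$, the number of blocks that fit beside it on one machine.
\end{itemize}
Let $A$ be the set of pieces. Pieces are nonzero, their entries are at most $L$, and $|A|\le L^p+p$. These bounds do not depend on $T$.

A \emph{decomposition} of a vector $v\in\N^{p+1}$ is a multiset of pieces with sum $v$. Let $\opt(v)$ be the largest total value of a decomposition of $v$. Throughout, a maximum over the empty set is $-\infty$.

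\begin{lemma}
\label{lem:pieces}
A schedule of makespan at most $T$ exists if and only if $\opt(b)\ge0$.
\end{lemma}
\begin{proof}
Take such a schedule. On each machine and for each $t$, divide the number of jobs of type $t$ by $L/t$. This splits the machine's jobs into some number $z$ of blocks and a remainder $r$. From $\ell(r)+zL\le T$ we get $w(r)-z\ge0$. Together, the machines give a decomposition of $b$ of nonnegative value.

Conversely, take a decomposition of $b$ of nonnegative value. By coordinate $0$ it has exactly $m$ remainders, and we put one on each machine. A machine with remainder $r$ has room for $w(r)$ blocks of any types. Since the value is nonnegative, there is room for all blocks. By the other coordinates, exactly $n_t$ jobs of each type $t$ are scheduled.
\qed
\end{proof}

It remains to compute $\opt(b)$. For a set $S\subseteq A$, let $\sigma(S)$ be the sum of its pieces and $w(S)$ the sum of their values. Note that $\opt(0)=0$.

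\begin{lemma}
\label{lem:halve}
Every $v\in\N^{p+1}$ satisfies
\begin{equation}
\label{eq:halve}
\opt(v)=\max\left\{w(S)+2\cdot\opt\Big(\frac{v-\sigma(S)}{2}\Big)\;\middle|\;S\subseteq A,\ \frac{v-\sigma(S)}{2}\in\N^{p+1}\right\}.
\end{equation}
\end{lemma}
\begin{proof}
The set $S$ together with two copies of a decomposition of $(v-\sigma(S))/2$ is a decomposition of $v$. Every decomposition of $v$ has this form: let $S$ be the set of pieces that it uses an odd number of times.
\qed
\end{proof}

The algorithm evaluates~\eqref{eq:halve} recursively, starting at $b$ and stopping at $0$. It stores each result, so that no vector is evaluated twice. Let $K:=L\cdot|A|$, which bounds every entry of every $\sigma(S)$.

\begin{lemma}
\label{lem:count}
The recursion reaches at most $(K+1)^{p+1}\cdot(\log_2 n+2)$ distinct vectors.
\end{lemma}
\begin{proof}
If the first $i$ steps choose the sets $S_0,\dots,S_{i-1}$, they lead to the vector
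\[
v=\frac{b}{2^i}-\Big(\frac{\sigma(S_{i-1})}{2}+\frac{\sigma(S_{i-2})}{4}+\dots+\frac{\sigma(S_0)}{2^i}\Big).
\]
The sum in parentheses has all entries in $[0,K]$. So for each $i$, the integer vector $v$ lies in a fixed cube of side length $K$, which leaves at most $(K+1)^{p+1}$ possibilities. Moreover, $0\le v\le b/2^i$ forces $v=0$ as soon as $2^i>n$.
\qed
\end{proof}

For each of these vectors we try $2^{|A|}$ sets $S$. All finite values of $\opt$ that occur lie between $-n$ and $nT$, so they have $O(\log(np))$ bits. Hence we obtain $\opt(b)$ in time $g(p)\cdot(1+\log n)^{O(1)}$ with $g(p)=2^{2^{O(p^2\log p)}}$.

By Lemma~\ref{lem:pieces}, binary search over $T\in\{1,\dots,np\}$ now finds the optimal makespan. For this $T$, let $S_0,S_1,\dots$ be the maximizing sets on the way from $b$ to $0$. Taking $2^i$ copies of $S_i$ for each $i$ gives an optimal decomposition of $b$. It has at most $m+n$ pieces, and the proof of Lemma~\ref{lem:pieces} turns it into a schedule. We have proved the following.

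\begin{theorem}[Mnich and Wiese~\cite{MW}]
\label{thm:main}
An optimal schedule for an instance of $P||C_{\max}$ with $n$ jobs and $m$ machines can be computed in time $f(p_{\max})\cdot(n+\log m)^{O(1)}$, where $f$ is a computable function.
\end{theorem}

The recurrence sees the instance only through $b$. So if the numbers $n_t$ are given in binary, it finds the optimal makespan in time $f(p_{\max})\cdot(\log(n+m))^{O(1)}$.

\subsection{Single-Exponential Running Time}
\label{sec:faster}

The function $f$ is large for two reasons: the pieces are large, and the set $S$ can contain many of them. We address these in turn. Assume $p\ge2$, and keep only coordinate $0$ and the coordinates of the $d\le p$ types that occur in the instance. We first replace $A$ by a set of smaller pieces, and define decompositions and $\opt$ with respect to the new set.

\begin{lemma}
\label{lem:small}
In time $p^{O(d)}\cdot n^{O(1)}$ one can list a set $A\subseteq\{0,\dots,p^3\}^{d+1}$ of nonzero pieces, with values in $\{-p,\dots,T\}$, for which Lemma~\ref{lem:pieces} holds. A decomposition of $b$ of nonnegative value can be turned into a schedule of makespan at most $T$ in polynomial time.
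\end{lemma}
\begin{proof}
Suppose first that $n_t<pm$ for all $t$. Then some schedule has at most $p$ jobs of each type on each machine, so the optimal makespan is at most $p^3$. Take as pieces all nonnegative integer vectors $r$ with $r_0=1$ and $\ell(r)\le\min\{T,p^3\}$, each of value $0$. The decompositions of $b$ then describe exactly the schedules of makespan at most $\min\{T,p^3\}$, and the claim follows.

Otherwise, fix a type $q$ with $n_q\ge pm$. A block is now either one job of type $q$, with value $-1$, or $q$ jobs of one type $t\ne q$, with value $-t$. Thus a block of value $-s$ has length $sq$, and $s\le p$. A remainder has $r_0=1$, $r_q=0$, $0\le r_t<q$ for all other types $t$, and $\ell(r)\le T$. Its value is $\lfloor(T-\ell(r))/q\rfloor$.

Given a schedule of makespan at most $T$, division splits each machine's jobs into a remainder $r$ and blocks of some total value $-z$. From $\ell(r)+zq\le T$ we get $w(r)-z\ge0$, so $\opt(b)\ge0$.

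Conversely, take a decomposition of $b$ of nonnegative value and put one remainder on each machine. A machine with remainder $r$ has $w(r)$ free \emph{slots} of length $q$, and a block of value $-s$ needs $s$ slots on one machine. We place the blocks one by one, with the jobs of type $q$ last. At all times, the number of free slots is at least the total need of the unplaced blocks. While the jobs of type $q$ are waiting, at least $pm$ slots are therefore free. So some machine has at least $p$ free slots and can take the next block. Finally, each job of type $q$ takes any free slot.
\qed
\end{proof}

Next, we pair up groups of pieces with equal sums, where Lemma~\ref{lem:halve} paired up equal pieces. Let $B:=\{0,\dots,p^9\}^{d+1}$.

\begin{lemma}
\label{lem:pigeonhole}
With the pieces of Lemma~\ref{lem:small}, every $v\in\N^{d+1}$ satisfies
\begin{equation}
\label{eq:fast}
\opt(v)=\max\left\{\opt(u)+2\cdot\opt\Big(\frac{v-u}{2}\Big)\;\middle|\;u\in B,\ \frac{v-u}{2}\in\N^{d+1}\right\}.
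\end{equation}
\end{lemma}
\begin{proof}
The inequality ``$\ge$'' follows by joining decompositions. For ``$\le$'', consider any list of $p^6$ pieces, repetitions allowed. It has $2^{p^6}$ sets of positions, and the sum over each of them lies in $B$. Since $2\le p\le2^{p-1}$,
\[
|B|\le p^{10(p+1)}\le 2^{10(p^2-1)}<2^{p^6}.
\]
So two different sets of positions have the same sum. After deleting their common positions, they are disjoint, not both empty, and still have the same sum.

Now take an optimal decomposition of $v$ (if there is none, there is nothing to show). While at least $p^6$ of its pieces are left, find two such sets among them, and move one to a multiset $X$ and the other to a multiset $Y$. The pieces left at the end have a sum $u\in B$, and both $X$ and $Y$ are decompositions of $(v-u)/2$. Hence $\opt(v)\le\opt(u)+2\cdot\opt((v-u)/2)$.
\qed
\end{proof}

We first tabulate $\opt$ on $B$, using $\opt(0)=0$ and, for $u\ne0$,
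\[
\opt(u)=\max\{w(a)+\opt(u-a)\mid a\in A,\ a\le u\}.
\]
Then we compute $\opt(b)$ as before, applying~\eqref{eq:fast} to the vectors outside $B$. The proof of Lemma~\ref{lem:count}, with $u$ in place of $\sigma(S)$ and with $K=p^9$, shows that at most $|B|\cdot(\log_2n+2)$ vectors are reached. Every table entry is a maximum of at most $|B|=p^{O(d)}$ terms. Binary search over $T$ and tracing back the maximizers give the following bound, known from the work of Govzmann et al.\ and from~\cite{Roh,JKPT}.

\begin{theorem}
\label{thm:fast}
An optimal schedule for an instance of $P||C_{\max}$ with $n$ jobs, $m$ machines and $d$ distinct processing times can be computed in time $p_{\max}^{O(d)}\cdot(n+\log m)^{O(1)}$.
\end{theorem}

Under the Exponential Time Hypothesis, the exponent $O(d)$ cannot be lowered to $O(d^{1-\delta})$ for any $\delta>0$. This follows from a lower bound of Chen, Jansen and Zhang~\cite{CJZ}; see also~\cite{JKZ,Roh}.

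\section{Discussion and Future Directions}
\label{sec:discussion}

We derived the fixed-parameter tractability of $P||C_{\max}$ from two facts: blocks of equal length are interchangeable, and every multiset consists of a set and two copies of another multiset. The first fact handles long schedules, and the second handles many machines.

The size of our pieces depends on the processing times, so the argument does not give tractability in $d$ alone. The proofs of that stronger statement in~\cite{GR,KZ,KoKu} all use integer programming in fixed dimension. We would like to know whether an elementary recurrence can replace it there too, at least when the jobs are listed one by one. A second question concerns memory. Our algorithms store a table whose size is exponential in the parameter, and we do not know whether halving can reach the running time of Theorem~\ref{thm:fast} in polynomial space.

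\begin{thebibliography}{99}

\bibitem{BC}
Boudet, A., Comon, H.: Diophantine equations, Presburger arithmetic and finite automata. In: Proc. CAAP 1996, LNCS 1059 (1996) 30--43

\bibitem{BFJ}
Brinkop, H., Fischer, D., Jansen, K.: Structural results for high-multiplicity scheduling on uniform machines. arXiv:2203.01741

\bibitem{Bue}
B\"uchi, J.R.: Weak second-order arithmetic and finite automata. Z. Math. Logik Grundlagen Math. \textbf{6} (1960) 66--92

\bibitem{CJZ}
Chen, L., Jansen, K., Zhang, G.: On the optimality of approximation schemes for the classical scheduling problem. In: Proc. SODA 2014, 657--668

\bibitem{ES}
Eisenbrand, F., Shmonin, G.: Carath\'eodory bounds for integer cones. Oper. Res. Lett. \textbf{34} (2006) 564--568

\bibitem{EW}
Eisenbrand, F., Weismantel, R.: Proximity results and faster algorithms for integer programming using the Steinitz lemma. ACM Trans. Algorithms \textbf{16}(1) (2019). arXiv:1707.00481

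\bibitem{GR}
Goemans, M.X., Rothvoss, T.: Polynomiality for bin packing with a constant number of item types. J. ACM \textbf{67}(6) (2020)

\bibitem{HOR}
Hemmecke, R., Onn, S., Romanchuk, L.: $n$-fold integer programming in cubic time. Math. Program. \textbf{137} (2013) 325--341

\bibitem{JKPT}
Jansen, K., Kahler, K., Pirotton, L., Tutas, M.: New algorithm for combinatorial $n$-folds and applications. arXiv:2409.04212

\bibitem{JKZ}
Jansen, K., Kahler, K., Zwanger, E.: Exact and approximate high-multiplicity scheduling on identical machines. arXiv:2404.17274

\bibitem{JR}
Jansen, K., Rohwedder, L.: On integer programming, discrepancy, and convolution. Math. Oper. Res. \textbf{48} (2023) 1481--1495

\bibitem{KK}
Knop, D., Kouteck\'y, M.: Scheduling meets $n$-fold integer programming. J. Sched. \textbf{21} (2018) 493--503

\bibitem{KoKu}
Koana, T., Kumabe, S.: High-multiplicity bin packing is FPT. arXiv:2609.16923 (2026)

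\bibitem{KZ}
Kouteck\'y, M., Zink, J.: Complexity of scheduling few types of jobs on related and unrelated machines. In: Proc. ISAAC 2020, 18:1--18:17

\bibitem{Len}
Lenstra, H.W., Jr.: Integer programming with a fixed number of variables. Math. Oper. Res. \textbf{8} (1983) 538--548

\bibitem{MW}
Mnich, M., Wiese, A.: Scheduling meets fixed-parameter tractability. arXiv:1311.4021 (2013). Journal version: Scheduling and fixed-parameter tractability. Math. Program. \textbf{154} (2015) 533--562. Theorem numbers refer to the arXiv version.

\bibitem{Roh}
Rohwedder, L.: ETH-tight FPT algorithm for makespan minimization on uniform machines. arXiv:2501.04859 (2025)

\end{thebibliography}

\end{document}
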